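\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{COREFLECTIVE SUBCATEGORIES, WEAK KERNEL PAIRS AND GENERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A40, 18E05, 18G80, 18N60}
\keywords{(Co)reflective subcategory, precover, weak kernel pair, strong generation,
$\infty$-category, homotopy idempotent}

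\begin{document}

\begin{abstract}
Let $\C$ be an idempotent complete category or $\infty$-category with weak kernel pairs,
and let $\B$ be a subcategory built in finitely many steps from a subcategory
$\PP\subseteq\B$. We prove that $\B$ is coreflective exactly when it is closed under
retracts, satisfies a weak form of closure under coequalizers, and each object of $\C$
receives a morphism from $\B$ through which all morphisms from $\PP$ factor. The criterion
of Cort\'es-Izurdiaga, Crivei and Saor\'{\i}n is the case where $\C$ is additive and
$\PP=\B$. We also give a version with no hypothesis on $\C$, and we characterize the
categories $\B$ for which weak kernel pairs, or pseudokernels, are never needed.

As consequences we obtain: a) the additive criterion in Krull--Schmidt categories without
pseudokernels; b) an extension of Rouquier's representability theorem to right triangulated
categories; c) an adjoint functor theorem for $\infty$-categories that uses no infinite
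limits or colimits.
\end{abstract}

\maketitle

\section{Introduction}

The standard way of producing a right adjoint, Freyd's Adjoint Functor Theorem, starts from
a cocomplete category. Many categories of interest in algebra and topology have no infinite
coproducts, or have only weak cokernels, and for them one needs criteria of a finite nature.
We are concerned here with the inclusion of a full subcategory $\B$ into a category $\C$.
If it has a right adjoint then $\B$ is precovering, and the problem is to decide what else
is required.

Neeman \cite[Proposition 1.4]{Neeman} proved that a thick precovering subcategory of a
triangulated category with split idempotents is coreflective. Cort\'es-Izurdiaga, Crivei and
Saor\'{\i}n extended this as follows \cite[Theorem 3.1]{CCS}. \emph{In an additive category
$\C$ with split idempotents, pseudokernels and pseudocokernels, the coreflective
subcategories are the precovering subcategories $\B$, closed under direct summands, whose
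morphisms have pseudocokernels in $\C$ belonging to $\B$.} Modoi
\cite[Corollary 1.4]{Modoi} gave a proof of sufficiency through flat functors. Outside the
additive setting, the closest results we know either use arbitrary (co)products
\cite[Theorem 2.2]{CGR}, \cite[Theorem 3.2.5]{NRS}, or assume that the required universal
arrow already exists up to homotopy \cite[Theorem 3.2.6]{NRS}, \cite{NRS2}. In another
direction, Bondal and Van den Bergh \cite[Theorem 1.3]{BVdB}, Rouquier
\cite[Theorem 4.16]{Rouquier} and Modoi \cite[Theorem 2.2]{Modoi} showed that, on a strongly
generated triangulated category, representability can be tested on the generators.

We improve the theorem of \cite{CCS} in three ways. First, our basic result, Theorem
\ref{t:main}, holds in any idempotent complete category or $\infty$-category with weak
kernel pairs. For ordinary categories, dropping additivity only requires translating the
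argument of \cite{CCS}. For $\infty$-categories there is a real obstacle: that argument
produces an idempotent in the homotopy category, and such idempotents need not split
\cite{FH}, even when all limits and colimits exist. We show that the one which occurs here
does split. Second, $\B$ is not assumed to be precovering. It is enough to approximate the
morphisms from a subcategory $\PP$ that generates $\B$ in finitely many steps. Third, we
determine exactly the categories $\B$ for which the pseudokernel hypothesis can be deleted.
The last two improvements apply already to additive categories.

The paper is arranged as follows. Section 2 fixes the terminology. Section 3 contains
Theorem \ref{t:main}, its dual, and a local criterion, Theorem \ref{t:local}, in which
nothing is assumed about the ambient category.

In Section 4 we prove that the criterion holds for $\B$ in every ambient category, with or
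without weak kernel pairs, if and only if the homotopy category of $\B$ has split
idempotents and its endomorphism monoids satisfy a chain condition (Theorem \ref{t:chain}).
In particular, pseudokernels are not needed in Krull--Schmidt categories.

Section 5 returns to additive categories. Corollary \ref{c:additive} is a form of
\cite[Theorem 3.1]{CCS} in which precovers, pseudokernels and pseudocokernels are all tested
only on $\PP$. Corollary \ref{c:rouquier} extends the theorems of Rouquier and Modoi to
right triangulated categories.

In Section 6 we consider functors between $\infty$-categories. When the domain is idempotent
complete, Corollary \ref{c:aft} weakens the hypotheses of \cite[Theorem 3.2.6]{NRS}.
Corollary \ref{c:saturated} is a non-additive analogue of the theorem of Bondal and Van den
Bergh.

\section{Preliminaries}

\subsection{Categories and $\infty$-categories}
From now on \emph{category} means $\infty$-category \cite{HTT}, and a category is
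\emph{ordinary} if its mapping spaces are discrete. Additive categories are always ordinary.
A reader interested only in ordinary categories may read ``space'' as ``set'' and disregard
all spheres of positive dimension. Subcategories are full and closed under equivalences. We
write $\C(Y,X)$ for the mapping space and $\h\C$ for the homotopy category. Equalities of
morphisms are meant in the homotopy category of the category being considered.

For $A\in\C$ and a class of objects $\Y$, we denote by $\Y_{/A}$ the subcategory of
$\C_{/A}$ formed by the morphisms with domain in $\Y$. The mapping space $\C_A(Y,X)$ of
$\C_{/A}$ is the (homotopy) fibre of $\C(Y,X)\to\C(Y,A)$ over the structure morphism of $Y$.
The functor $\C_{/A}\to\C$ reflects equivalences and creates colimits.

Presheaves take values in spaces, in a sufficiently large universe, and we identify an
object with the presheaf it represents. A category is \emph{idempotent complete} if retracts
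of representable presheaves on it are representable \cite[\S5.1.4]{HTT}. This property
passes to subcategories closed under retracts. For an ordinary category it means that
idempotents split. Natural transformations between the set-valued functors underlying two
additive functors on an additive category are automatically additive, so we need not
distinguish the two kinds of presheaves in that case.

A \emph{graph} is a simplicial set of dimension at most one. If $Y$ is the colimit of a
diagram $Z$ indexed by a graph, then $\C(Y,X)$ is the space of families
\begin{equation}\label{e:graph}\tag{$*$}
s_v\in\C(Z_v,X)\ \text{ for each vertex }v,\qquad
\text{a path }s_v\simeq s_wZ(u)\ \text{ for each edge }u:v\to w.
\end{equation}
Coproducts, coequalizers and pushouts are colimits of this kind, and so is every colimit in
an ordinary category.

\subsection{Precovers, coreflections and weak kernel pairs}
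A morphism $f:X\to A$ is a \emph{$\Y$-epimorphism} if every morphism $Y\to A$ with $Y\in\Y$
factors through $f$ in $\h\C$. Equivalently, $\C_A(Y,X)\neq\emptyset$ for all
$Y\in\Y_{/A}$. If moreover $X\in\Y$, it is a \emph{$\Y$-precover}, and $\Y$ is
\emph{precovering} if every object has one.

Let $\B$ be a subcategory of $\C$, and write $H_A$ for the presheaf $\C(-,A)|_{\B}$. A
\emph{coreflection} of $A$ is a terminal object of $\B_{/A}$, and it exists precisely when
$H_A$ is representable. The subcategory $\B$ is \emph{coreflective} if every object has a
coreflection. In that case $\B$ is closed under retracts and under the colimits that exist
in $\C$.

A \emph{weak kernel pair} of $f:X\to A$ is a pair $p,q:W\to X$, together with a homotopy
$fp\simeq fq$, such that
\[
\C(Z,W)\longrightarrow\C(Z,X)\times_{\C(Z,A)}\C(Z,X)
\]
is surjective on $\pi_0$ for all $Z$. Passing to fibres over $\C(Z,A)$, we see that every
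pair of morphisms $Z\to X$ in $\C_{/A}$ is then of the form $(pg,qg)$, for some $g:Z\to W$
in $\C_{/A}$. If $\C$ is additive and $k:K\to X$ is a pseudokernel of $f$, then
$(1\ 0),(1\ k):X\oplus K\to X$ is a weak kernel pair.

\subsection{Coequalizing subcategories}
A morphism $c:X\to X'$ in $\C_{/A}$ \emph{kills} a map $\varphi:S^k\to\C_A(Y,X)$ if
$c\varphi$ extends over the disc $D^{k+1}$. For $k=0$ this says that $c$ coequalizes a pair
of morphisms.

\begin{definition}
The subcategory $\B$ is \emph{coequalizing over $A$} if, for all $X,Y\in\B_{/A}$ and
$k\geq0$, each map $S^k\to\C_A(Y,X)$ is killed by some morphism $X\to X'$ of $\B_{/A}$. It
is \emph{coequalizing} if this holds for all $A\in\C$.
\end{definition}

This is the second of the two conditions defining filtered categories in
\cite[\S5.3.1]{HTT}, applied to $\B_{/A}$. It follows from the usual closure conditions.

\begin{lemma}\label{l:coeq}
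The subcategory $\B$ is coequalizing in each of the following cases:
\begin{enumerate}
\item $\C$ is ordinary and every parallel pair in $\B$ has a weak coequalizer in $\C$ that
belongs to $\B$. For $\C$ additive, it is enough that every morphism of $\B$ have a
pseudocokernel in $\C$ that belongs to $\B$.
\item Every parallel pair in $\B$ has a coequalizer in $\C$ that belongs to $\B$.
\item $\B$ is coreflective.
\end{enumerate}
Moreover, if $\C$ is ordinary and $\B$ is coreflective, then a parallel pair in $\B$ that
has a weak coequalizer in $\C$ has one that belongs to $\B$.
\end{lemma}

\begin{proof}
(1) Only $k=0$ matters. If $s,t:Y\to X$ are morphisms over $A$, then $X\to A$ factors
through their weak coequalizer. In the additive case use a pseudocokernel of $s-t$.

(2) We use induction on $k$, the case $k=0$ being as in (1). For $Y\in\B_{/A}$, let
$Y'\in\B_{/A}$ be the coequalizer of the pair $(1_Y,1_Y)$. Then $\C_A(Y',X)$ is the free
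loop space $LM$ of $M=\C_A(Y,X)$, naturally in $X$. Let $\varphi:S^k\to M$ with $k\geq1$,
and base $M$ at the image of the base point. By induction, the composite
$S^{k-1}\to\Omega M\to LM$ of the adjoint of $\varphi$ with the inclusion is killed by some
$c:X\to X'$. Put $M'=\C_A(Y,X')$. The fibration $LM'\to M'$ has a section, so
$\pi_k(M')=\pi_{k-1}(\Omega M')\to\pi_{k-1}(LM')$ has trivial kernel. Hence $c$ kills
$\varphi$.

(3) The morphism to the terminal object of $\B_{/A}$ kills all spheres.

Finally, let $c:X\to W$ be a weak coequalizer of $s,t$, and write $c=\nu c'$, where $\nu$ is
the coreflection of $W$. Then $c's=c't$ by uniqueness of factorizations through $\nu$.
Whatever factors through $c$ factors through $c'$, so $c'$ is a weak coequalizer.
\end{proof}

\subsection{Generation in finitely many steps}
Given a class $\Y$ of objects of $\C$, let $\Y^+$ be the class of retracts of the objects
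$Y$ of one of the following types:
\begin{enumerate}
\item[(a)] $Y$ is the colimit in $\C$ of a diagram in $\Y$ indexed by a graph, finite or
not.
\item[(b)] $\C$ is additive and there is a sequence
\[
Y_0\xrightarrow{d_0}Y_1\xrightarrow{d_1}Y\xrightarrow{d_2}Y_2\xrightarrow{d_3}Y_3
\]
with all $Y_i\in\Y$, in which each $d_{i+1}$ is a pseudocokernel of $d_i$ in $\C$.
\end{enumerate}
We put $\gen{\PP}{0}=\PP$ and $\gen{\PP}{m+1}=\gen{\PP}{m}^{\,+}$. Type (a) includes
cokernels. Type (b) includes the cones of morphisms in $\Y$ when $\C$ is right triangulated
and $\Sigma\Y\subseteq\Y$.

\section{A general criterion for coreflectivity and reflectivity}

Fix a subcategory $\B$ of a category $\C$. For a class $\Y$ of objects of $\C$ and an object
$A$, we consider the following conditions on $\Y$ \emph{over $A$}:
\begin{enumerate}
\item[$(U_{-1})$] There is a $\Y$-epimorphism $X\to A$ with $X\in\B$.
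\item[$(U_k)$] ($k\geq0$) For each $X\in\B_{/A}$ there is a single morphism $X\to X'$ in
$\B_{/A}$ that kills all maps $S^k\to\C_A(Y,X)$, for all $Y\in\Y_{/A}$.
\end{enumerate}
They pass to subclasses of $\Y$, and they are automatic for $k\geq1$ if $\C$ is ordinary.

The first lemma constructs the coreflection. The endomorphism $e$ in its proof is the one
used in \cite{Neeman} and \cite{CCS}, and splitting by a telescope is a familiar device
(compare \cite[\S8.5.8]{Kerodon}). What matters here is that $e$ is idempotent in
$\h(\B_{/A})$, and not just in $\h\B$.

\begin{lemma}\label{l:telescope}
Suppose that $\B$ is coequalizing over $A$ and that the class $\B$ satisfies $(U_{-1})$ and
$(U_0)$ over $A$. Then $H_A$ is a retract of a representable presheaf.
\end{lemma}

\begin{proof}
Let $X\to A$ be a $\B$-precover. Every object of $\B_{/A}$ has a morphism to $X$. Composing
the morphism $X\to X'$ given by $(U_0)$ with a morphism $X'\to X$, we obtain an endomorphism
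$e$ of $X$ in $\B_{/A}$ such that $es=et$ for all $s,t:Y\to X$ in $\B_{/A}$. In particular
$es=e$ for every endomorphism $s$ of $X$ over $A$.

We claim that $e$ kills every $\varphi:S^k\to\C_A(Y,X)$, with $Y\in\B_{/A}$ and $k\geq 0$.
Choose $c:X\to X''$ in $\B_{/A}$ killing $\varphi$, and choose $r:X''\to X$. Since $e=erc$,
the map $e\varphi$ is homotopic to $erc\varphi$, which is nullhomotopic.

Now regard $\B_{/A}$, by Yoneda's lemma, as a subcategory of the category of presheaves on
$\B$ over $H_A$. Let $T\to H_A$ be the colimit there of
\[
X\xrightarrow{e}X\xrightarrow{e}X\xrightarrow{e}\cdots.
\]
Sequential colimits of spaces commute with fibres. So the fibre of $T(Y)\to H_A(Y)$ over a
point $Y\to A$ is the colimit of the nonempty spaces $\C_A(Y,X)$ along composition with $e$.
It is contractible by the claim. Thus $T\to H_A$ is an equivalence.

By \eqref{e:graph}, a morphism $T\to X$ over $H_A$ is given by points $s_n\in\C_A(X,X)$ and
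paths $s_n\simeq s_{n+1}e$. Since $ee=e$ in $\h(\B_{/A})$, we may take $s_n=e$ for all $n$.
Hence the equivalence $T\to H_A$ factors through $X$.
\end{proof}

The next lemma propagates the conditions $(U_k)$. Its part concerning type (b) adapts the
approximation arguments for triangulated categories in \cite{BVdB}, \cite[\S4]{Rouquier} and
\cite[Lemma 2.1]{Modoi}.

\begin{lemma}\label{l:step}
Let $k\geq-1$, and suppose that $\Y$ satisfies $(U_j)$ over $A$ for $-1\leq j\leq k+1$. If
$\C$ is additive and $k=0$, suppose also that $\B$ is closed under finite direct sums. Then
$\Y^+$ satisfies $(U_k)$ over $A$.
\end{lemma}

\begin{proof}
Let $Y'$ be a retract of $Y$, with retraction $r$. Any $\alpha:Y'\to A$ is a retract of
$\alpha r:Y\to A$ in $\C_{/A}$, so we need only treat objects of types (a) and (b). We may
treat the two types separately: for $k\geq0$ one composes the two morphisms obtained, and
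for $k=-1$ both constructions give the same object.

\emph{Type (a).} Let $Y\in\C_{/A}$ be the colimit of a diagram $Z$ in $\Y_{/A}$ indexed by a
graph. For $k=-1$, take $X$ as in $(U_{-1})$ and then $c:X\to X'$ as in $(U_0)$. Choose
$s_v\in\C_A(Z_v,X)$ for each vertex. For each edge $u:v\to w$ there is a path
$cs_v\simeq cs_wZ(u)$. By \eqref{e:graph}, $\C_A(Y,X')\neq\emptyset$.

For $k\geq0$ and $X\in\B_{/A}$, take $c:X\to X'$ as in $(U_k)$ and $c':X'\to X''$ as in
$(U_{k+1})$. These do not depend on $Y$. By \eqref{e:graph}, a map
$\varphi:S^k\to\C_A(Y,X)$ consists of maps $\varphi_v:S^k\to\C_A(Z_v,X)$ and, for each edge
$u:v\to w$, a homotopy from $\varphi_v$ to $\varphi_wZ(u)$. Extend each $c\varphi_v$ to a
map $\psi_v$ on $D^{k+1}$. For each edge, $\psi_v$, $\psi_wZ(u)$ and the image of the given
homotopy form a map
\[
S^{k+1}\cong\partial(D^{k+1}\times[0,1])\longrightarrow\C_A(Z_v,X').
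\]
After composition with $c'$, it extends over $D^{k+1}\times[0,1]$. These extensions and the
maps $c'\psi_v$ form an extension of $c'c\varphi$ over $D^{k+1}$.

\emph{Type (b).} Here $\C$ is additive, so only $k=-1,0$ occur. Condition $(U_0)$ says that
each $f:X\to A$ with $X\in\B$ factors as $f=f_1c_1$, where $c_1:X\to X_1$ lies in $\B$ and
$c_1t=0$ whenever $t$ has domain in $\Y$ and $ft=0$. If $f$ is a $\Y$-epimorphism, then so
is $f_1$.

For $k=-1$, let $f$ be a $\Y$-epimorphism and let $\alpha:Y\to A$. Write
$\alpha d_1=f\beta$. Then $f\beta d_0=0$, so $c_1\beta d_0=0$, and $c_1\beta=\gamma d_1$ for
some $\gamma:Y\to X_1$. Since $(\alpha-f_1\gamma)d_1=0$, we have
$\alpha-f_1\gamma=\delta d_2$ for some $\delta:Y_2\to A$. As $\delta$ factors through $f_1$,
so does $\alpha$.

For $k=0$, let $f:X\to A$ with $X\in\B$. Mapping $X$ into its direct sum with the object
given by $(U_{-1})$, we may assume that $f$ is a $\Y$-epimorphism. Apply $(U_0)$ twice, to
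get $f=f_1c_1$ and $f_1=f_2c_2$. Let $t:Y\to X$ satisfy $ft=0$. Then $c_1td_1=0$, so
$c_1t=ud_2$ for some $u:Y_2\to X_1$. From $f_1ud_2=0$ we get $f_1u=wd_3$ for some
$w:Y_3\to A$, and we can write $w=f_1w'$. Then $f_1(u-w'd_3)=0$, whence $c_2u=c_2w'd_3$.
Therefore $c_2c_1t=c_2w'd_3d_2=0$.
\end{proof}

\begin{lemma}\label{l:kernelpair}
Suppose that $\C$ has weak kernel pairs and $\B$ is coequalizing. If $\Y$ satisfies
$(U_{-1})$ over every object, then it satisfies $(U_0)$ over every object.
\end{lemma}

\begin{proof}
Given $X\in\B_{/A}$, take a weak kernel pair $p,q:W\to X$ of $X\to A$ and a $\Y$-epimorphism
$g:V\to W$ with $V\in\B$, all regarded over $A$. Every pair of morphisms $Y\to X$ over $A$,
with $Y\in\Y_{/A}$, factors through $(p,q)$ and hence through $(pg,qg)$. So a morphism of
$\B_{/A}$ that coequalizes $pg$ and $qg$ coequalizes all such pairs.
\end{proof}

We can now prove the basic result.

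\begin{theorem}\label{t:main}
Let $\C$ be an idempotent complete category with weak kernel pairs. Let $\PP\subseteq\B$ be
subcategories such that $\B\subseteq\gen{\PP}{m}$ for some $m\geq0$. The following
assertions are equivalent:
\begin{enumerate}
\item $\B$ is coreflective.
\item $\B$ is coequalizing and closed under retracts, and each $A\in\C$ admits a
$\PP$-epimorphism $X\to A$ with $X\in\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ Use Lemma \ref{l:coeq}(3) and the fact that coreflections are
$\PP$-epimorphisms.

$(2)\Longrightarrow(1)$ We claim that every $\gen{\PP}{i}$ satisfies $(U_{-1})$ and $(U_0)$
over all objects. For $i=0$ this follows from the hypothesis and Lemma \ref{l:kernelpair}.
If it holds for $i$, then $\gen{\PP}{i+1}$ satisfies $(U_{-1})$ over all objects by Lemma
\ref{l:step}, and so it satisfies $(U_0)$ by Lemma \ref{l:kernelpair}. Taking $i=m$, we see
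that $\B$ satisfies both conditions. By Lemma \ref{l:telescope}, each $H_A$ is a retract of
a representable presheaf. It is representable because $\B$ is idempotent complete.
\end{proof}

Taking $\PP=\B$ and using Lemma \ref{l:coeq}, we get the following. For additive $\C$, its
first part is the characterization in \cite[Theorem 3.1]{CCS}.

\begin{corollary}\label{c:precovering}
Let $\C$ be an idempotent complete category with weak kernel pairs and let $\B$ be a
subcategory.
\begin{enumerate}
\item If $\C$ is ordinary and has weak coequalizers, then $\B$ is coreflective if, and only
if, it is precovering, closed under retracts, and each parallel pair in $\B$ has a weak
coequalizer in $\C$ that belongs to $\B$.
\item If $\C$ has coequalizers, then $\B$ is coreflective if, and only if, it is closed
under retracts and coequalizers and $\h\B$ is precovering in $\h\C$.
\end{enumerate}
\end{corollary}

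Passing to $\C^{\rm op}$, with the dual terminology, gives the reflective version.

\begin{theorem}\label{t:dual}
Let $\C$ be an idempotent complete category with weak cokernel pairs, and let
$\PP\subseteq\B$ be subcategories such that $\B$ is contained in $\gen{\PP}{m}$, computed in
$\C^{\rm op}$, for some $m\geq 0$. Then $\B$ is reflective if, and only if, it is equalizing
and closed under retracts and each $A\in\C$ admits a $\PP$-monomorphism $A\to X$ with
$X\in\B$.
\end{theorem}

The same lemmas give a criterion for a single object, in which weak kernel pairs play no
role and all the conditions are tested on $\PP$.

\begin{theorem}\label{t:local}
Let $\C$ be any category, and let $\PP\subseteq\B\subseteq\gen{\PP}{m}$ for some $m\geq0$.
If $\C$ is additive, suppose that $\B$ is closed under finite direct sums. For $A\in\C$ the
following assertions are equivalent:
\begin{enumerate}
\item $H_A$ is a retract of a representable presheaf on $\B$.
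\item $\PP$ satisfies $(U_k)$ over $A$ for all $k\geq-1$ (for $k=-1,0$, if $\C$ is
ordinary).
\end{enumerate}
When $\B$ is idempotent complete, they hold exactly when $A$ has a coreflection.
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ Let $X_0\to H_A$ be a retraction with $X_0\in\B$. The corresponding
morphism $X_0\to A$ is a $\B$-precover. For $X\in\B_{/A}$, the composite $X\to H_A\to X_0$
with a section is a morphism of $\B_{/A}$. It factors through the terminal presheaf over
$H_A$, so it kills all spheres in $\C_A(Y,X)$, for all $Y\in\B_{/A}$.

$(2)\Longrightarrow(1)$ Applying Lemma \ref{l:step} $m$ times, we see that $\B$ satisfies
all the $(U_k)$ over $A$. In particular it is coequalizing over $A$, and Lemma
\ref{l:telescope} applies.
\end{proof}

The bound on the number of steps cannot be omitted in these theorems.

\begin{example}
Let $K$ be a field and $\C=\mathbf{D}^b(\mathrm{mod}\text{-}K[t])$. Let $\PP$ consist of the
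finite direct sums of shifts of $K[t]/(t)$, and let $\B$ be the thick subcategory that it
generates. Then $\B\subseteq\bigcup_m\gen{\PP}{m}$. Also, $\PP$ is precovering, since
$\bigoplus_i\C(\Sigma^iK[t]/(t),A)$ is finite dimensional for each $A$. However,
$\Sigma K[t]$ has no $\B$-precover. Indeed, the identity of each object of $\B$ is
annihilated by a power of $t$, whereas $\C(K[t]/(t^n),\Sigma K[t])\cong K[t]/(t^n)$ for all
$n$.
\end{example}

\section{Removing the weak kernel pairs}

The pseudokernel hypothesis of \cite[Theorem 3.1]{CCS} cannot simply be deleted.

\begin{example}\label{ex:regular}
Let $K$ be a field, $R=K^{\mathbb N}$ and $I=K^{(\mathbb N)}$. The category $\C$ of finitely
generated $R$-modules has cokernels and split idempotents. Its subcategory $\B$ of
projective modules is precovering, and it is closed under cokernels and direct summands
because $R$ is von Neumann regular. A coreflection of $R/I$ would be an isomorphism, since
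$R\in\B$. But $R/I$ is not projective.
\end{example}

We next identify the exact obstruction.

\begin{definition}
A monoid is \emph{stationary} if, for every sequence $(e_n)_{n\geq0}$ in it such that
$e_{n+1}e_n=e_{n+1}$ for all $n$, there is an $n$ such that $e_ne_{n+1}=e_n$.
\end{definition}

In a ring, the substitution $a_n=1-e_n$ gives the sequences with $a_{n+1}a_n=a_n$. These are
the sequences used to decide whether finitely generated flat modules are projective (see
Puninski and Rothmaler \cite{PR}), and the definition is modelled on that theory.

\begin{theorem}\label{t:chain}
For a category $\B$, the following assertions are equivalent:
\begin{enumerate}
\item Idempotents split in $\h\B$, and the monoid $\h\B(X,X)$ is stationary for every
$X\in\B$.
\item $\B$ is coreflective in every category that contains it as a precovering and
coequalizing subcategory.
\end{enumerate}
If $\B$ is additive and has pseudocokernels, they are also equivalent to:
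\begin{enumerate}
\item[(3)] $\B$ is coreflective in every additive category $\C$ that contains it as a
precovering subcategory and in which each morphism of $\B$ has a pseudocokernel belonging to
$\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ Let $f:X\to A$ be a $\B$-precover, and let $M$ be the monoid of all
$s\in\h\B(X,X)$ with $fs=f$. Given $s,t\in M$, lift them to $\B_{/A}$, coequalize them there
and map back to $X$. This gives $u\in M$ with $us=ut$. It follows that there is also $e\in M$
with $es=e=et$: choose $u$ with $us=u$, then $v$ with $vut=vu$, and put $e=vu$.

We claim that some $e\in M$ satisfies $es=e$ for all $s\in M$. Otherwise, starting with
$e_0=1$, we can choose recursively $s_n\in M$ with $e_ns_n\neq e_n$, and $e_{n+1}\in M$ with
$e_{n+1}e_n=e_{n+1}=e_{n+1}s_n$. For some $n$ we have $e_ne_{n+1}=e_n$. Then
$e_ns_n=e_ne_{n+1}s_n=e_ne_{n+1}=e_n$, a contradiction.

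This $e$ is idempotent, so $e=ip$, with $i:Z\to X$, $p:X\to Z$ and $pi=1_Z$ in $\h\B$. The
morphism $g=fi$ is a $\B$-precover, because $gp=f$. If $u\in\h\B(Z,Z)$ and $gu=g$, then
$iup\in M$. Hence $eiup=e$, which gives $u=1_Z$. So every endomorphism of $Z$ in $\B_{/A}$
is an equivalence. A sphere in $\C_A(Y,Z)$, with $Y\in\B_{/A}$, is killed by some morphism
$Z\to Z'$, hence by an endomorphism $Z\to Z'\to Z$, and is therefore nullhomotopic. Thus the
nonempty spaces $\C_A(Y,Z)$ are contractible, and $g$ is a coreflection.

$(2)\Longrightarrow(1)$ Let $(e_n)$ be a sequence in $\h\B(X,X)$ with $e_{n+1}e_n=e_{n+1}$.
Choose representatives and form the presheaf
\[
T=\operatorname{colim}\,(X\xrightarrow{e_0}X\xrightarrow{e_1}X\xrightarrow{e_2}\cdots),
\]
with canonical morphisms $\iota_n:X\to T$. We have
$\iota_n=\iota_{n+2}e_{n+1}e_n=\iota_{n+2}e_{n+1}=\iota_{n+1}$. So all the $\iota_n$ are
homotopic to one morphism $\iota$, which is a $\B$-precover and satisfies $\iota e_n=\iota$
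for all $n$.

Let $\C$ be the category of all presheaves obtained in this way, for all $X$ and $(e_n)$. It
contains $\B$ (take $e_n=1$) as a precovering subcategory. Write $X_n$ for the object
$\iota_n$ of $\B_{/T}$. Every object of $\B_{/T}$ maps to some $X_n$, and
$\operatorname{colim}_n\C_T(Y,X_n)$ is contractible for all $Y\in\B_{/T}$. Therefore $\B$ is
coequalizing in $\C$. By (2), $T$ has a coreflection, which means that $T$ is representable.

The precover $\iota$ then has a section $\sigma$ in $\h\B$. Put $\varepsilon=\sigma\iota$,
so that $\varepsilon e_n=\varepsilon$ for all $n$ and $\iota\varepsilon=\iota$. The last
equality says that $\varepsilon$ and $1_X$ have the same image in
$\pi_0T(X)=\operatorname{colim}\h\B(X,X)$. Since $e_n\cdots e_1e_0=e_n$, we get
$e_n\varepsilon=e_n$ for large $n$. For such $n$,
\[
e_ne_{n+1}=e_n\varepsilon e_{n+1}=e_n\varepsilon=e_n,
\]
and so $\h\B(X,X)$ is stationary. If all the $e_n$ equal a given idempotent $e$, then
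$(e\sigma)\iota=e\varepsilon=e$ and $\iota(e\sigma)=\iota\sigma=1$. Hence $e$ splits.

$(2)\Longrightarrow(3)$ follows from Lemma \ref{l:coeq}(1).

$(3)\Longrightarrow(1)$ When $\B$ is additive, the category $\C$ constructed above consists
of additive functors and is closed under finite direct sums, so it is additive. Direct
limits of abelian groups are exact, so pseudocokernels in $\B$ remain pseudocokernels in
$\C$. By (3), every $T$ is representable, and we conclude as before.
\end{proof}

\begin{corollary}\label{c:KS}
Let $\C$ be an additive category with split idempotents in which each endomorphism ring is
semiperfect or is a subring of a right noetherian ring. Let $\B$ be a precovering
subcategory, closed under direct summands, whose morphisms have pseudocokernels in $\C$
belonging to $\B$. Then $\B$ is coreflective.
\end{corollary}

\begin{proof}
Submonoids of stationary monoids are stationary. By Theorem \ref{t:chain}, it is then enough
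to show that a semiperfect or right noetherian ring $R$ is stationary under multiplication.
Given $(e_n)$, put $a_n=1-e_n$. Then $e_{n+1}a_n=0$ and $a_{n+1}a_n=a_n$, so the right
ideals $a_nR$ form an ascending chain. Its union $I$ is finitely generated. This is clear if
$R$ is right noetherian. For semiperfect $R$, note that each $b\in I$ satisfies $a_nb=b$ for
large $n$, so that $R/I$ is flat, and that finitely generated flat modules over a
semiperfect ring are projective \cite[\S4, Exercise 21]{Lam}. Hence $a_{n+1}\in a_{n-1}R$
for some $n\geq1$. This gives $e_na_{n+1}=0$, that is, $e_ne_{n+1}=e_n$.
\end{proof}

The corollary covers all Krull--Schmidt categories, and all Hom-finite categories with split
idempotents over a commutative noetherian ring.

\begin{remark}
The category of spaces is idempotent complete, but its homotopy category has non-split
idempotents (\cite{FH}; see also \cite[\S8.5.7]{Kerodon}). So the ordinary case of Theorem
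\ref{t:main} cannot in general be applied to $\h\C$. Theorem \ref{t:chain} shows that the
weak kernel pairs of $\C$ are precisely what allows Theorem \ref{t:main} to avoid this
difficulty.
\end{remark}

\section{Applications to additive and triangulated categories}

\begin{corollary}\label{c:additive}
Let $\C$ be an additive category with split idempotents. Let $\PP\subseteq\B$ be additive
subcategories such that $\B$ is closed under direct summands and $\B\subseteq\gen{\PP}{m}$
for some $m\geq0$. Suppose that:
\begin{enumerate}
\item[(a)] Each $A\in\C$ admits a $\PP$-epimorphism $X\to A$ with $X\in\B$.
\item[(b)] For each $f:X\to A$ with $X\in\B$, there is $k:P\to X$ with $P\in\PP$ and $fk=0$,
through which every $t:P'\to X$ with $P'\in\PP$ and $ft=0$ factors.
\item[(c)] Each morphism $P\to X$, with $P\in\PP$ and $X\in\B$, has a pseudocokernel in $\C$
that belongs to $\B$.
\end{enumerate}
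Then $\B$ is coreflective. Conditions {\rm(a)} and {\rm(b)} hold whenever $\PP$ is
precovering and $\C$ has pseudokernels.
\end{corollary}

\begin{proof}
Condition (a) is $(U_{-1})$ for $\PP$. Given $f$, take $k$ as in (b) and a pseudocokernel
$c$ of $k$ as in (c). Then $f$ factors through $c$, and $c$ witnesses $(U_0)$. Now apply
Theorem \ref{t:local}. For the last assertion, compose a pseudokernel of $f$ with a
$\PP$-precover of its domain.
\end{proof}

For example, let $\C$ be preabelian and $\PP$ a precovering additive subcategory. Let
$\B\supseteq\PP$ be an additive subcategory whose objects arise from $\PP$ in at most $m$
rounds of taking cokernels. Then $\B$ is coreflective exactly when it is closed under
cokernels. If $\C$ is AB3 abelian, $\PP=\mathrm{Sum}(\mathcal U)$ for a set $\mathcal U$,
and $m=1$, this gives the equivalence of the first two assertions of
\cite[Theorem 8.5]{CCS}.

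In the Hom-finite case, both the precovers and the pseudokernels disappear from the
statement.

\begin{corollary}\label{c:homfinite}
Let $K$ be a commutative noetherian ring and $\C$ a Hom-finite additive $K$-category with
split idempotents and pseudocokernels. Let $\B$ be an additive subcategory and $G\in\B$, and
suppose that $\B\subseteq\gen{\PP}{m}$ for some $m$, where $\PP=\{G^n\mid n\geq0\}$. Then
$\B$ is coreflective if, and only if, it is closed under direct summands and each morphism
$G^n\to X$ with $X\in\B$ has a pseudocokernel in $\C$ that belongs to $\B$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{l:coeq}. Conversely, finite sets of generators of the
$K$-modules $\C(G,A)$ and $\operatorname{Ker}\C(G,f)$ provide the morphisms required in
conditions (a) and (b) of Corollary \ref{c:additive}.
\end{proof}

Let now $\T$ be a right triangulated category. An additive functor
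$H:\T^{\rm op}\to\mathrm{Ab}$ is \emph{cohomological} if $H(Z)\to H(Y)\to H(X)$ is exact for
each right triangle $X\to Y\to Z\to\Sigma X$. Representable functors are cohomological
\cite[Lemma 4.1]{CCS}. Given a class $\PP$, we say that a functor is \emph{$\PP$-finitely
generated} if it receives a morphism from a representable functor that is surjective at the
objects of $\PP$. Put $\PP_0=\PP$, and let $\PP_{i+1}$ consist of the direct summands of
cones of morphisms in $\PP_i$.

\begin{corollary}\label{c:rouquier}
Suppose that $\Sigma\PP\subseteq\PP$ and $\T=\PP_m$ for some $m$. Let $H$ be a cohomological
functor such that $H$ and the kernels of all morphisms $\T(-,X)\to H$ are $\PP$-finitely
generated. Then $H$ is a direct summand of a representable functor.
\end{corollary}

\begin{proof}
Let $\C$ be the additive category of cohomological functors, and take $\B=\T$. Rotating a
right triangle three times shows, by induction, that $\Sigma\PP_i\subseteq\PP_i$. For a
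right triangle $X\to Y\to Z\to\Sigma X$, rotation and Yoneda's lemma show that each morphism
of
\[
X\to Y\to Z\to\Sigma X\to\Sigma Y
\]
is a pseudocokernel in $\C$ of the preceding one. Hence $\PP_{i+1}\subseteq\PP_i^+$, and
$\T\subseteq\gen{\PP}{m}$.

The hypothesis on $H$ is $(U_{-1})$ for $\PP$ over $H$. Given $f:X\to H$, choose $k:V\to X$
in $\T$ that maps into the kernel of $f$ and generates it at the objects of $\PP$. Then $f$
factors through $X\to\operatorname{cone}(k)$, and this morphism witnesses $(U_0)$. Theorem
\ref{t:local} applies.
\end{proof}

When $\T$ is triangulated and $\PP$ consists of the finite direct sums of shifts of a strong
generator, this gives the substantial implication of \cite[Theorem 4.16]{Rouquier}: locally
finitely presented cohomological functors are direct summands of representable ones. It also
gives \cite[Theorem 2.2]{Modoi}, without the assumption made there that the generating
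subcategory is precovering.

\section{Applications to functors between $\infty$-categories}

For a functor $F:\B\to\D$ and $A\in\D$, we write $F_{/A}$ for the comma category of
morphisms $FX\to A$. Nguyen, Raptis and Schrade proved that, if $\B$ has finite colimits and
$F$ preserves them, then $F$ has a right adjoint provided that each $\h(F_{/A})$ has a
terminal object (this is the dual of \cite[Theorem 3.2.6]{NRS}). Their condition on $F_{/A}$
is the special case $V=X$, $p=q=1_X$ of the one below.

\begin{corollary}\label{c:aft}
Let $\B$ be an idempotent complete category with coequalizers, and let $F:\B\to\D$ preserve
coequalizers. The following assertions are equivalent:
\begin{enumerate}
\item $F$ has a right adjoint.
\item For each $A\in\D$ there are morphisms $p,q:V\to X$ in $F_{/A}$ such that every object
of $F_{/A}$ maps to $X$, and every pair of morphisms $Y\to X$ in $F_{/A}$ has the form
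$(pg,qg)$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Longrightarrow(2)$ Take $V=X$ to be a terminal object.

$(2)\Longrightarrow(1)$ Let $\C$ be the category of presheaves on $\B$ that take
coequalizers to equalizers. It contains $\B$ and $H=\D(F-,A)$, and $\B_{/H}\simeq F_{/A}$.
Coequalizers in $\B$ are coequalizers in $\C$, so $\B$ is coequalizing by Lemma
\ref{l:coeq}(2). The object $X$ gives $(U_{-1})$ for $\B$ over $H$. For $Z\in\B_{/H}$, a
morphism $Z\to X$ followed by the coequalizer of $p$ and $q$ gives $(U_0)$. By Lemma
\ref{l:telescope} and idempotent completeness, $H$ is representable.
\end{proof}

Corollary \ref{c:precovering}(2) shows that the pair $(p,q)$ need not be mentioned when $F$
is fully faithful and $\D$ has weak kernel pairs and coequalizers. (The idempotent
completeness of $\C$ was used there only to obtain that of $\B$.) For general functors the
pair is needed.

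\begin{example}
With $R$ and $I$ as in Example \ref{ex:regular}, let $F=-\otimes_RR/I$ be the functor from
finitely generated projective $R$-modules to finitely generated projective $R/I$-modules.
Both categories are abelian and $F$ is exact. For each $A$ we have
$\operatorname{Hom}_{R/I}(F-,A)\cong\operatorname{Hom}_R(-,A)$. So an epimorphism $R^n\to A$
gives an object of $F_{/A}$ to which all others map. But this functor is not representable
for $A=R/I$.
\end{example}

We close with a representability theorem in the spirit of \cite[Theorem 1.3]{BVdB}. Call a
space \emph{homotopically finite} if it has finitely many components and each of its
homotopy groups is finite.

\begin{corollary}\label{c:saturated}
Let $\B$ be an idempotent complete category with finite colimits. Suppose that there are
$G\in\B$ and $m\geq0$ such that every object arises from $G$ in $m$ rounds of taking
colimits over finite graphs and retracts, and that $\B(G,X)$ is homotopically finite for all
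$X$. Then every presheaf $H$ that takes finite colimits to limits, and for which $H(G)$ is
homotopically finite, is representable.
\end{corollary}

\begin{proof}
Let $\C$ be the category of presheaves that take finite colimits to limits, and let
$\PP=\{G\}$. Finite colimits in $\B$ are colimits in $\C$. So $\B\subseteq\gen{\PP}{m}$, and
$\B$ is coequalizing by Lemma \ref{l:coeq}(2). A coproduct of copies of $G$ indexed by
$\pi_0H(G)$ gives $(U_{-1})$ for $\PP$ over $H$.

Up to equivalence, $\PP_{/H}$ has finitely many objects $Y$. For $X\in\B_{/H}$, each
$\C_H(Y,X)$ is a fibre of $\B(G,X)\to H(G)$ and so is homotopically finite. For fixed
$k\geq0$ there are thus only finitely many homotopy classes of maps $S^k\to\C_H(Y,X)$ to
consider. Killing them one after another gives $(U_k)$, and Theorem \ref{t:local} applies.
\end{proof}

\end{document}
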